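\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Hermitian manifolds with Bismut parallel torsion]{A short proof of the curvature characterization of Hermitian manifolds with Bismut parallel torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article, we give a short proof of the theorem of Zhao and Zheng which characterizes the parallelness of the Bismut torsion by four conditions on the Bismut curvature. The main step is to take traces of two tensor identities and solve the resulting linear system. The proof also shows that the fourth condition follows from the other three.
\end{abstract}

\subjclass[2020]{53C55 (Primary), 53C05 (Secondary)}
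\keywords{Bismut connection, parallel torsion, pair symmetry, Bochner formula}

\maketitle

\tableofcontents

\section{Introduction}

The first Bianchi identity ties the curvature of a connection to the derivative of its torsion. Parallel torsion therefore constrains the curvature, and one may ask whether it can be recognized from the curvature in return. We consider this question for the Bismut connection $\nabla^b$ of a Hermitian manifold $(M^n,g)$, which preserves $g$ and $J$ and whose torsion $T^b$ is a $3$-form \cite{Bismut,Strominger}. Following Zhao and Zheng \cite{ZZ22}, we call $g$ {\em Bismut torsion parallel}, or {\em BTP}, when $\nabla^bT^b=0$.

Write $g=\langle\,,\rangle$, extended complex bilinearly, and let $R^b$ be the curvature of $\nabla^b$. For vectors $X,Y,Z,W$ of type $(1,0)$ and a unitary frame $e$, put
\[
Q_{X\overline YZ\overline W}=R^b_{X\overline YZ\overline W}-R^b_{Z\overline YX\overline W},\qquad
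\mathrm{Ric}(Q)_{X\overline Y}=\sum_{r=1}^n Q_{X\overline Ye_r\overline e_r}.
\]
Let $\omega$ be the K\"ahler form. We normalize Gauduchon's torsion $1$-form $\eta$ \cite{Gauduchon} by $\partial\omega^{n-1}=\eta\wedge\omega^{n-1}$, and define the $(1,0)$ vector field $\chi$ by $\langle Y,\overline\chi\rangle=\eta(Y)$. The $\eta$ of \cite{ZZ22,ZZ24} is a nonzero constant multiple of this one, which makes no difference in the following statement.

\begin{theorem}\label{main}
A Hermitian manifold $(M^n,g)$ is BTP if and only if
\begin{align}
&R^b_{XYZ\overline W}=0,\label{c1}\\
&R^b_{X\overline YZ\overline W}=R^b_{Z\overline WX\overline Y},\label{c2}\\
&\nabla^b\mathrm{Ric}(Q)=0,\label{c3}\\
&\mathrm{Ric}(Q)_{\chi\overline Y}=0\label{c4}
\end{align}
for all $X,Y,Z,W$ of type $(1,0)$. Moreover, \eqref{c1}, \eqref{c2} and \eqref{c3} already imply that $g$ is BTP.
\end{theorem}

The first assertion is due to Zhao and Zheng. It is Theorem 1.1 of \cite{ZZ22} and of its revised first half \cite{ZZ24}. The second assertion appears to be new: all four conditions are still verified in recent applications such as \cite{BFFG}. No compactness or completeness is assumed.

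A metric satisfying \eqref{c1} and $Q=0$ is called {\em Bismut K\"ahler-like}. Such a metric satisfies \eqref{c2} and \eqref{c3}, so it is BTP. This implication was the hard part of the solution in \cite{ZZ19} of a conjecture of Angella, Otal, Ugarte and Villacampa \cite{AOUV}, and it receives a short proof here as well.

Let us compare our argument with the earlier one. From \cite{ZZ19,ZZ22} we take the plan of treating first $\eta$ and then the whole torsion, each time by a Bochner formula. In the Bismut flat case a Bochner argument was used earlier by Wang, Yang and Zheng \cite{WYZ}. The preparatory Lemmas \ref{pair} and \ref{basic} are also known, from Ivanov \cite{Ivanov} and from \cite{ZZ22} respectively. We derive both from the first Bianchi identity.

The difference lies in the main computation. The proof in \cite[\S 4]{ZZ22} uses \eqref{c4} to see that $|\eta|$ is constant. It then expands $|\nabla^b\eta|^2$ by squaring a formula for $\nabla^b\eta$, and needs five scalar identities among contractions of the torsion and of $Q$ to show that the terms cancel. We differentiate that formula instead. The result is linear in the derivatives of the torsion, and so is the Ricci identity. Each of the two has two traces, and the four traces form a nonsingular linear system in four $1$-forms. Its solution shows at once that $|\eta|$ and $|T^b|$ are constant and that the error term in the Bochner formula for $\eta$ is zero. One divergence of a Jacobi identity then removes the error term in the Bochner formula for $T^b$. A related use of trace and divergence, which gives constant $|T^b|$ for Ricci flat connections with pair symmetric curvature, occurs in Ivanov and Stanchev \cite{IS}.

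Unlike \eqref{c4}, the condition \eqref{c3} cannot be removed from the shortened list.

\begin{proposition}\label{example}
For $n\geq2$, the metric $g_{i\bar j}=\delta_{ij}/(1+|z|^2)$ on $\mathbb C^n$ satisfies \eqref{c1} and \eqref{c2} but is not BTP.
\end{proposition}

In \S\ref{PRE} we fix the notation. In \S\ref{TC} we work out the consequences of \eqref{c1} and \eqref{c2}, and in \S\ref{BTP} we prove Theorem \ref{main} and Proposition \ref{example}.

\section{Preliminaries}\label{PRE}

Only the Bismut connection will occur, so we write $\nabla=\nabla^b$ and $R=R^b$, with
\[
R_{xyzw}=\langle\nabla_x\nabla_yz-\nabla_y\nabla_xz-\nabla_{[x,y]}z,\,w\rangle .
\]
The letters $x,y,z,w$ denote arbitrary tangent vectors. Let $e_1,\dots,e_n$ be a local unitary frame of $T^{1,0}M$, with dual coframe $\varphi$. Repeated indices are summed from $1$ to $n$. Indices after a comma denote covariant derivatives, so that $F_{,km}=\nabla^2_{e_m,e_k}F$. Put
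\[
H(x,y,z)=\langle T^b(x,y),z\rangle,\qquad \Psi_{xyzw}=(\nabla_wH)(x,y,z),\qquad T^j_{ik}=H(e_i,e_k,\overline e_j).
\]
The BTP condition reads $\Psi=0$. Note that our $T^j_{ik}$ are components of the Bismut torsion, and are $-2$ times the symbols of the same name in \cite{ZZ22}.

Since $\nabla J=0$ and $J$ is integrable, $T^b(e_i,e_k)$ has type $(1,0)$. Hence the real $3$-form $H$ has no $(3,0)$ or $(0,3)$ part, and
\begin{equation}\label{tor}
T^b(e_i,e_k)=T^s_{ik}e_s,\qquad T^b(e_i,\overline e_j)=\overline{T^i_{js}}\,e_s-T^j_{is}\,\overline e_s .
\end{equation}
Let $\mathfrak S$ denote the cyclic sum over $x,y,z$. From $\nabla\omega=0$ we have $d\omega(x,y,z)=\mathfrak S\,\omega(T^b(x,y),z)$, that is, $\partial\omega=-\frac{\sqrt{-1}}2T^j_{ik}\varphi_i\wedge\varphi_k\wedge\overline\varphi_j$. Wedging with $(n-1)\omega^{n-2}$ gives
\[
\eta_k=T^r_{rk},\qquad \chi=\overline\eta_ke_k .
\]

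We will use two identities valid for every linear connection. The first Bianchi identity \cite[Ch.\,III, Theorem 5.3]{KN} takes the following form because $H$ is skew-symmetric:
\begin{equation}\label{bianchi}
\mathfrak S\,R_{xyzw}=\mathfrak S\big\{(\nabla_xH)(y,z,w)+\langle T^b(x,y),T^b(z,w)\rangle\big\}.
\end{equation}
The Ricci identity says that $\nabla^2_{x,y}F-\nabla^2_{y,x}F=R_{xy}\cdot F-\nabla_{T^b(x,y)}F$ for any tensor $F$. As $\nabla J=0$, we always have $R_{xyZW}=R_{xy\overline Z\,\overline W}=0$. So \eqref{c1} means that the endomorphisms $R_{XY}$ vanish, and under \eqref{c1} the Ricci identity gives
\begin{equation}\label{ricci}
F_{,km}=F_{,mk}+T^r_{km}F_{,r}.
\end{equation}

\section{Torsion of a Bismut connection with pair symmetric curvature}\label{TC}

The equivalence of (ii) and (iii) below is \cite[Lemma 3.4]{Ivanov}.

\begin{lemma}\label{pair}
On a Hermitian manifold the following are equivalent:
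\begin{enumerate}
\item[(i)] the conditions \eqref{c1} and \eqref{c2} hold;
\item[(ii)] $R_{xyzw}=R_{zwxy}$ for all $x,y,z,w$;
\item[(iii)] $\Psi$ is a $4$-form.
\end{enumerate}
\end{lemma}

\begin{proof}
The tensor $R$ is of type $(1,1)$ in its last two arguments. Thus (ii) says that it is also of type $(1,1)$ in the first two, which is \eqref{c1}, and that \eqref{c2} holds.

Let $E_{xyzw}=R_{xyzw}-R_{zwxy}$. Taking $w=z$ in \eqref{bianchi}, the quadratic terms cancel and we get
\[
E_{yzxz}=\Psi_{xyzz}.
\]
If $E=0$, then $\Psi$ is skew in its last two arguments as well as in its first three, so it is a $4$-form. Conversely, if $\Psi$ is a $4$-form, then $E$ is skew in the pairs of positions $(1,2)$, $(3,4)$ and $(2,4)$, so $E$ is a $4$-form. Then $E_{xyzw}=E_{zwxy}=-E_{xyzw}$, and $E=0$.
\end{proof}

From now on we abbreviate
\[
S=\mathrm{Ric}(Q),\qquad h_{i\bar j}=\eta_{i,\bar j},\qquad D^j_{ik}=T^j_{ik,\bar mm}.
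\]
Note that $D^j_{ik}=-D^j_{ki}$. The next lemma collects identities that are found in \cite[\S\S3--4]{ZZ22}.

\begin{lemma}\label{basic}
Assume \eqref{c1} and \eqref{c2}. Then
\begin{align}
&T^j_{ik,\ell}=0,\qquad T^j_{ik,\bar\ell}=\Psi_{ik\bar j\bar\ell}=\big(\overline{T^i_{j\ell}}\big)_{,k},\label{dT}\\
&\eta_{i,j}=0,\qquad h_{i\bar j}=\Psi_{ri\bar r\bar j}=\Psi_{ir\bar j\bar r}=(\overline\eta_j)_{,i},\label{deta}\\
&T^r_{ik}T^j_{rm}=T^r_{km}T^j_{ir}-T^r_{im}T^j_{kr},\label{jacobi}\\
&\eta_rT^r_{ik}=0,\qquad \eta_r\Psi_{ik\bar j\bar r}=T^r_{ik}h_{r\bar j},\label{etaT}\\
&S_{i\bar j}=3h_{i\bar j}+T^j_{rs}\overline{T^i_{rs}}-T^j_{ir}\overline\eta_r-\eta_r\overline{T^i_{jr}}.\label{S}
\end{align}
\end{lemma}

\begin{proof}
By Lemma \ref{pair}, $\Psi$ is a $4$-form. Since $\nabla$ preserves types and $H$ has no $(3,0)$ part, $\Psi_{ik\ell\bar j}=0$. Hence $T^j_{ik,\ell}=\Psi_{ik\bar j\ell}=0$. Also $(\overline{T^i_{j\ell}})_{,k}=\Psi_{\bar j\bar\ell ik}=\Psi_{ik\bar j\bar\ell}$. This proves \eqref{dT}, and \eqref{deta} is its trace.

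The identity \eqref{bianchi} now reads
\begin{equation}\label{bianchi2}
\mathfrak S\,R_{xyzw}=-3\Psi_{xyzw}+\mathfrak S\,\langle T^b(x,y),T^b(z,w)\rangle .
\end{equation}
On $(e_i,e_k,e_m,\overline e_j)$ the terms in $R$ and $\Psi$ vanish, and by \eqref{tor} what remains is the Jacobi identity \eqref{jacobi}. Put $j=m$ in \eqref{jacobi} and sum. The two terms on the right cancel, so $\eta_rT^r_{ik}=0$. Differentiating this along $\overline e_j$ gives the second half of \eqref{etaT}.

Finally, evaluate \eqref{bianchi2} on $(e_i,\overline e_j,e_r,\overline e_r)$ and sum over $r$. The left side is $S_{i\bar j}$ by \eqref{c1}, and $-3\Psi_{i\bar jr\bar r}=3h_{i\bar j}$. By \eqref{tor}, the three remaining terms are
\begin{align*}
\langle T^b(e_i,\overline e_j),T^b(e_r,\overline e_r)\rangle&=-T^j_{is}\overline\eta_s-\eta_s\overline{T^i_{js}},\\
\langle T^b(\overline e_j,e_r),T^b(e_i,\overline e_r)\rangle&=T^j_{rs}\overline{T^i_{rs}}+T^r_{is}\overline{T^r_{js}},\\
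\langle T^b(e_r,e_i),T^b(\overline e_j,\overline e_r)\rangle&=-T^s_{ir}\overline{T^s_{jr}}.
\end{align*}
Adding them proves \eqref{S}.
\end{proof}

The proof of the theorem rests on the following two identities.

\begin{lemma}\label{key}
Assume \eqref{c1} and \eqref{c2}. Then
\begin{align}
D^j_{ik}&=h_{i\bar j,k}+T^r_{km}\Psi_{ir\bar j\bar m},\label{I}\\
S_{i\bar j,k}&=3h_{i\bar j,k}+T^j_{rs}\Psi_{ik\bar r\bar s}-T^j_{ir}h_{k\bar r}-T^r_{ik}h_{r\bar j}.\label{II}
\end{align}
\end{lemma}

\begin{proof}
Apply \eqref{ricci} to the tensor $\overline{T^i_{j\ell}}$. By \eqref{dT} this gives
\[
\Psi_{ik\bar j\bar\ell,m}=\Psi_{im\bar j\bar\ell,k}+T^r_{km}\Psi_{ir\bar j\bar\ell},
\]
and the trace $\ell=m$ is \eqref{I}. For \eqref{II}, differentiate \eqref{S} along $e_k$. By \eqref{dT} and \eqref{deta}, the factors $T$ and $\eta$ have zero derivative, while the derivatives of $\overline T$ and $\overline\eta$ are $\Psi$ and $h$. The last term becomes $-\eta_r\Psi_{ik\bar j\bar r}$, which is $-T^r_{ik}h_{r\bar j}$ by \eqref{etaT}.
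\end{proof}

\section{Parallelness of the Bismut torsion}\label{BTP}

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
Suppose that $g$ is BTP. Then $\Psi=0$, so \eqref{c1} and \eqref{c2} hold by Lemma \ref{pair}. Since $h=0$, the formula \eqref{S} expresses $S$ through the parallel torsion, which gives \eqref{c3}. Multiply \eqref{S} by $\overline\eta_i$ and sum. The second and fourth terms on the right vanish because $\eta_iT^i_{rs}=0$, and the third because $T^j_{ir}$ is skew in $i,r$. This gives \eqref{c4}.

For the converse we assume only \eqref{c1}, \eqref{c2} and \eqref{c3}. Write $|T|^2=\sum|T^j_{ik}|^2$ and $|\eta|^2=\sum|\eta_k|^2$.

\smallskip
Firstly, we show that the four $(1,0)$-forms
\[
a_k=h_{k\bar m,m},\qquad b_k=h_{m\bar m,k},\qquad u_k=(|T|^2)_{,k},\qquad v_k=(|\eta|^2)_{,k}
\]
vanish. By \eqref{dT}, \eqref{deta} and the trace $j=i$ of \eqref{etaT}, we have
\[
u_k=T^m_{rs}\Psi_{mk\bar r\bar s},\qquad v_k=\eta_rh_{k\bar r}=T^r_{mk}h_{r\bar m},\qquad a_k=D^m_{mk}.
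\]
With these expressions we can read off the traces of \eqref{I} and \eqref{II}, term by term:
\[
\begin{array}{lrcl}
\text{\eqref{I} with } j=i:\qquad & a&=&b-v,\\[2pt]
\text{\eqref{I} with } j=k: & -a&=&a-u,\\[2pt]
\text{\eqref{II} with } j=i: & 0&=&3b+u-v-v,\\[2pt]
\text{\eqref{II} with } j=k: & 0&=&3a-u+v+v.
\end{array}
\]
The last two equations add up to $b=-a$. The first two then give $v=-2a$ and $u=2a$, and the last one becomes $-3a=0$. Hence $a=b=u=v=0$. In particular, the real functions $|T|^2$ and $|\eta|^2$ have zero differential.

\smallskip
Secondly, we show that $h=0$. Since $\eta_{k,m}=0$, we have $(|\eta|^2)_{,\bar m}=\eta_{k,\bar m}\overline\eta_k$. Therefore
\[
0=(|\eta|^2)_{,\bar mm}=\sum_{k,m}|\eta_{k,\bar m}|^2+a_k\overline\eta_k=\sum_{k,m}|h_{k\bar m}|^2 .
\]

\smallskip
Finally, we show that $\Psi=0$. As $h=0$, the identities \eqref{I} and \eqref{II} reduce to
\[
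D^j_{ik}=T^r_{km}\Psi_{ir\bar j\bar m},\qquad T^j_{rm}\Psi_{ik\bar r\bar m}=0 .
\]
Differentiate the Jacobi identity \eqref{jacobi} along $\overline e_m$ and sum over $m$. Three of the six terms contain a factor of the form $T^q_{pm,\bar m}=h_{p\bar q}=0$. The other three give
\[
0=\Psi_{ik\bar r\bar m}T^j_{rm}=T^r_{km}\Psi_{ir\bar j\bar m}-T^r_{im}\Psi_{kr\bar j\bar m}=D^j_{ik}-D^j_{ki}=2D^j_{ik}.
\]
Since $T^j_{ik,m}=0$, the same computation as for $\eta$ now yields
\[
0=(|T|^2)_{,\bar mm}=\sum_{i,j,k,m}|T^j_{ik,\bar m}|^2+D^j_{ik}\overline{T^j_{ik}}=\sum_{i,j,k,m}|T^j_{ik,\bar m}|^2 .
\]
Thus $T^j_{ik,\bar m}=T^j_{ik,m}=0$, and by \eqref{tor} the torsion $T^b$ is parallel.
\end{proof}

We end with the example, which is not used in the proof above.

\begin{proof}[{\bf Proof of Proposition \ref{example}}]
Let $f=(1+|z|^2)^{-1}$ and $\alpha=\partial\log f$. In the coordinate frame $\partial_i=\partial/\partial z_i$ we have $\alpha_i=-f\overline z_i$. The formulas
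\[
\nabla_{\partial_k}\partial_i=\alpha_i\partial_k,\qquad
\nabla_{\overline\partial_k}\partial_i=\overline\alpha_k\partial_i-\delta_{ik}\overline\alpha_r\partial_r
\]
and their conjugates define a Hermitian connection with totally skew-symmetric torsion, so this is the Bismut connection. Its torsion satisfies $T^b(X,Y)=\alpha(Y)X-\alpha(X)Y$. We compute
\[
(\nabla_{\partial_k}\alpha)(\partial_i)=f^2\overline z_i\overline z_k-\alpha_i\alpha_k=0,\qquad
(\nabla_{\overline\partial_k}\alpha)(\partial_i)=(f^2|z|^2-f)\delta_{ik}=-fg_{i\bar k}.
\]
In a unitary frame this gives $T^j_{ik,\ell}=0$ and $T^j_{ik,\bar\ell}=-f(\delta_{ij}\delta_{k\ell}-\delta_{i\ell}\delta_{kj})$, that is, $\Psi=-\frac12f\,\omega^2$. For $n\geq2$ this is a nonzero $4$-form, and the proposition follows from Lemma \ref{pair}.
\end{proof}

\end{document}
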